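\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\GapP}{\cc{GapP}}
\newcommand{\BQSIZE}{\cc{BQSIZE}}
\newcommand{\SIZE}{\cc{SIZE}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\twonn}{\frac{2^n}{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{\bf Quantum Circuits Beat Shannon's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

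\begin{document}
\maketitle

\begin{abstract}
We prove two results about the Shannon--Lupanov bound for quantum circuits. First, quantum circuits beat it. Every Boolean function of $n$ variables has a bounded-error quantum circuit with $(\frac45+o(1))\twonn$ two-qubit gates. Almost all functions need $(1-o(1))\twonn$ classical two-bit gates, even with free fan-out and arbitrary probabilistic gates. There is such a gap for every gate arity $k\ge2$, and at $k=\lfloor\log n\rfloor$ it is a factor of $\Omega(n/\log n)$. To our knowledge, this is the first unconditional quantum advantage in circuit size that places no restriction on depth, space, or wiring.

Second, this advantage needs infinitely many gates to choose from, and quantum advice is no substitute. We construct a $\GapP$-martingale showing that, over a finite set of two-qubit gates, Lutz's lower bound $\twonn(1+\frac{\alpha\log n}{n})$, $\alpha<1$, holds for quantum circuits with unlimited quantum advice. We also show that Clifford+$T$ circuits of size $\alpha\twonn$ define a class of $\GapP$-dimension exactly $\alpha$, and that $\cc{BQP/qpoly}$ has $\GapP$-strong dimension~0. This answers two questions of Hitchcock, Sekoni, and Shafei (2025).
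\end{abstract}

\section{Introduction}

Shannon \cite{Sha49} and Lupanov \cite{Lup58} showed that almost every Boolean function of $n$ variables has circuit size $(1+o(1))\twonn$. Lutz \cite{Lut92} sharpened the lower bound and made it a theorem of resource-bounded measure. Hitchcock, Sekoni, and Shafei \cite{HSS25} introduced counting martingales, used them to bring Lutz's theorem into the exponential-time hierarchy, and began the measure-theoretic study of quantum circuits. They proved that quantum circuits of size $o(\twonn)$ define a class of $\GapP$-dimension 0. They asked what happens at size $\alpha\twonn$, where the gate set should matter, and what happens with quantum advice. Behind both questions is a more basic one: is a typical function as hard for quantum circuits as it is for classical circuits?

This paper contributes the following.
\begin{enumerate}
\item Quantum Advantage in Circuit Size: When both models may use all gates of a given arity, almost every function has a quantum circuit that is smaller than every classical circuit for it. The ratio is at least $\frac54-o(1)$ for arity 2, and it is unbounded for growing arity.
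\item Measure and Dimension of Quantum Circuit Classes: Over a finite gate set, the classical lower bound holds with the same constant, even with quantum advice. We prove this in $\GapP$-measure and determine the corresponding dimensions.
\end{enumerate}

\subsection{Quantum Circuit Size}

Knill \cite{Kni95} proved that almost all functions need $\Omega(\twonn)$ quantum gates of bounded arity. Basu and Parida \cite{BP23} proved such a bound without assuming bounded error. Counting bounds for finite gate sets appear in Chia et al.\ \cite{CCZZ22} and in Nie and Zi \cite{NZ26}. An $O(\twonn)$ upper bound follows by simulating Lupanov's circuit, and Rosenthal \cite{Ros24} used such a simulation to prepare quantum states. These results do not say whether quantum circuits can do better than classical ones. The unconditional circuit separations that we know of restrict the depth \cite{BGK18} or the space \cite{MKBYS21}.

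Shannon's constant comes from the wiring. In a circuit of size $2^{n-o(n)}$, the placement of a two-input gate is worth about $n$ bits, and its truth table is worth $O(1)$ bits. Real parameters do not change this for probabilistic gates. It is natural to expect the same of a quantum gate, since the gate is applied only once and the output must have bounded error. We show that a quantum gate can hold $n$ bits in its placement and another $n/4$ bits in a phase, and that both can be read back with negligible overhead.

Related effects are known in learning theory. Maass \cite{Maa94} constructed neural networks with superlinear VC-dimension. Caro and Datta \cite{CD20} bounded the pseudo-dimension of a fixed circuit with $T$ trainable quantum gates by $O(T\log T)$, and a recent report \cite[Section 10.30.1]{Sen26} announces a matching lower bound at constant margin. We do not use these results. A bound of order $T\log T$ is not enough to beat Shannon's bound, because classical wiring already attains that order and because we must pay for all gates, trainable or not.

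\subsection{Our Techniques}

We use three constructions.
\begin{enumerate}
\item \textbf{Phase Memory.} We choose $2^r$ angles so that $\Omega(r2^r)$ prescribed subset sums take nearly arbitrary values modulo 1. The subsets come from the M\"obius-function approach to coin weighing of Lindstr\"om \cite{Lin71}; see also Cantor and Mills \cite{CM66}. We use the transpose of such a weighing design. See Construction \ref{con:memory}.
\item \textbf{Phased Lupanov Circuit.} We attach one of these angles to each of the main gates of Lupanov's circuit. On some inputs the circuit runs classically and reads its wiring. On the others it runs in superposition, in a way that makes the wiring irrelevant, and reads a subset sum by interference. The two capacities add. See Construction \ref{con:circuit}.
\item \textbf{Partition Function Martingale.} Aaronson \cite{Aar05} simulates quantum advice by starting from the maximally mixed state. We do this through the trace of a matrix exponential, bounded as in Ahlswede and Winter \cite{AW02}. Each advice qubit occupies a port that could otherwise have carried wiring information, and this saving pays for amplifying the advice. See Construction \ref{con:martingale}.
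\end{enumerate}

\subsection{Our Results}

Our main theorem (Theorem \ref{th:upper}) says that every function has a quantum circuit with error at most $\frac14$ and
\[
\frac{1+o(1)}{k-1+\frac14(2^{k-1}-1)}\cdot\twonn
\]
gates of arity $k$. The classical lower bound is $\frac{1-o(1)}{k-1}\cdot\twonn$ for fixed $k$. The gap does not depend on tolerating a large error: $0.91\cdot\twonn$ two-qubit gates suffice for error $2^{-\Omega(n)}$.

Figure \ref{fig:summary} lists the results. We do not determine the exact constant for arbitrary two-qubit gates. It lies between $\frac2{11}$ and $\frac45$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Model or class & Typical size, or dimension & Theorem\\ \hline\hline
classical, all probabilistic 2-bit gates & at least $(1-o(1))2^n/n$ & \ref{th:classical}\\ \hline
quantum, all 2-qubit gates & at most $(\frac45+o(1))2^n/n$ & \ref{th:upper}\\ \hline
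the same, even with quantum advice & at least $(\frac2{11}-o(1))2^n/n$ & \ref{th:continuous}\\ \hline
Clifford+$T$, with or without advice & $(1+o(1))2^n/n$ & \ref{th:finite}\\ \hline
classical, arity $\lfloor\log n\rfloor$ & $\Omega(2^n/(n\log n))$ & \ref{th:classical}\\ \hline
quantum, arity $\lfloor\log n\rfloor$ & $O(2^n/n^2)$ & \ref{th:upper}\\ \hline
Clifford+$T$ size $\alpha2^n/n$ & $\GapP$-dimension $\alpha$ & \ref{th:dimension}\\ \hline
\cc{BQP/qpoly} & $\GapP$-strong dimension 0 & \ref{th:dimension}\\ \hline
\end{tabular}
\caption{Summary of Size and Dimension Results}\label{fig:summary}
\end{figure}

\subsection{Organization}

Section \ref{sec:prelim} fixes the models and counts wiring diagrams. Section \ref{sec:circuits} constructs the small quantum circuits, and Section \ref{sec:martingale} constructs the martingale. Section \ref{sec:applications} derives the separations and the measure and dimension results. Section \ref{sec:conclusion} lists open questions.

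\section{Preliminaries}\label{sec:prelim}

Logarithms are base 2. We write $N=2^n$ and $[m]=\{1,\dots,m\}$, and $\mathcal H$ denotes the binary entropy function. For real $x$, $\|x\|$ is the distance from $x$ to the nearest integer. We identify $f:\bits^n\to\bits$ with its truth table in $\bits^N$. \emph{Almost all} means all but an $o(1)$ fraction of these functions.

\subsection{Circuits}

The \emph{size} of a circuit is its number of gates. A circuit computes $f$ with \emph{error} $\epsilon$ if it outputs $f(x)$ with probability at least $1-\epsilon$ on every input $x$. The error is $\frac13$ unless stated otherwise.

A \emph{quantum circuit of arity $k$} has $n$ input qubits, any number of ancillas in state $\ket0$, unitary gates on at most $k$ qubits each, and one output qubit that is measured at the end. Let $Q_k(f)$ be the least size of such a circuit for $f$. In a circuit with \emph{quantum advice}, the non-input qubits may start in any joint state that does not depend on $x$. This state is free of charge.

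A \emph{classical circuit of arity $k$} is a fixed acyclic network of gates with at most $k$ inputs and at most $k$ outputs each, and with unlimited fan-out. The truth tables of the gates are drawn from an arbitrary joint distribution that does not depend on $x$. This covers deterministic circuits over any basis of arity $k$, as well as gates given by arbitrary stochastic matrices. Let $R_k(f)$ be the least size of such a circuit for $f$.

We use reversible simulation \cite{Ben73} throughout. The outputs of a deterministic Boolean circuit with $S$ binary gates and outputs can be XORed into given qubits by $O(S)$ gates from the Clifford+$T$ set $\{H,T,\mathrm{CNOT}\}$. The simulation is exact and restores its workspace.

\subsection{Counting Measure and Dimension}

A language is identified with its characteristic sequence, which is the concatenation of its truth tables at lengths $0,1,2,\dots$. A \emph{martingale} is a function $d:\bits^*\to[0,\infty)$ with $2d(w)=d(w0)+d(w1)$.

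Call a real-valued function $G$ \emph{$\GapP$-approximable} if there are $g_1\in\GapP$ and a polynomial-time function $g_2$ whose values are powers of 2, with $|G(u)-g_1(u,1^\ell)/g_2(u,1^\ell)|\le2^{-\ell}$ for all $u$ and $\ell$. A complex-valued function is $\GapP$-approximable if its real and imaginary parts are. Polynomial-time computable functions are $\GapP$-approximable. So are uniform sums of exponentially many, and uniform products of polynomially many, $\GapP$-approximable functions. This follows from the closure properties of $\GapP$ \cite{FFK94}: all values are bounded by $2^{\mathrm{poly}}$, so polynomially many extra bits of precision suffice.

The following notions are from \cite{HSS25}, which builds on \cite{Lut92,Lut03,AHLM07}. A \emph{$\GapP$-martingale} is a $\GapP$-approximable martingale. A class $X$ has \emph{$\GapP$-measure 0} if some $\GapP$-martingale is unbounded on every member of $X$. The \emph{dimension} $\dim_\GapP(X)$ is the infimum of all $\rho$ such that some $\GapP$-martingale satisfies $d(w)\ge2^{(1-\rho)|w|}$ on infinitely many prefixes $w$ of each member of $X$. The \emph{strong dimension} $\Dim_\GapP(X)$ requires this on all but finitely many prefixes.

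\subsection{Counting Wiring Diagrams}

We may assume that every gate has exactly $k$ input ports and $k$ output ports. Quantum gates are padded with fresh qubits and classical gates with dummy wires. We may also assume that the output of the circuit is an output port of a gate.

The \emph{diagram} of a circuit names this output port and gives the source of each input port. A source is an output port or an input variable. In a quantum circuit an input port may instead be \emph{free}, meaning that it receives a non-input qubit that no earlier gate has touched. A diagram is \emph{trimmed} if every gate has a directed path to the output. Deleting the gates without such a path does not change the output distribution.

\begin{lemma}\label{le:count}
Let $B=ks+n$. Up to renaming gates, the number of trimmed diagrams with at most $s$ gates and exactly $a$ free ports is at most $2^{ks}e^BB^{(k-1)s-a+1}$.
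\end{lemma}
\begin{proof}
With $s'\le s$ numbered gates, there are at most $2^{ks}$ choices for the free ports, $B^{ks'-a}$ for the other sources, and $B$ for the output. Depth-first search from the output, following ports in order, reaches every gate and defines a canonical numbering. Hence each diagram has exactly $s'!$ distinct numbered versions. The total is at most
\[
\sum_{s'\le s}2^{ks}B^{(k-1)s'-a+1}\frac{B^{s'}}{s'!}\le2^{ks}B^{(k-1)s-a+1}e^B.\qedhere
\]
\end{proof}

\section{Quantum Circuit Constructions}\label{sec:circuits}

\subsection{Phase Memory Construction}

Our first construction stores $\Omega(r)$ approximate phases per angle.

\begin{construction}[Phase Memory]\label{con:memory}
Let $r\ge1$, let $L\ge2$ be even, and let $q=2^L$. Define
\[
I=\{(A,j)\mid A\subseteq[r],\ j\in\mathbb Z,\ 0\le j<|A|/L\}.
\]
For $(A,j)\in I$, let $A'$ consist of the $Lj+1$ smallest elements of $A$, and define $h_{A,j}:\bits^r\to\bits$ by
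\[
h_{A,j}(b)=\Big(\bigoplus_{i\in A'}b_i\Big)\prod_{i\in A\setminus A'}b_i .
\]
For real functions $\theta,h$ on $\bits^r$, write $\langle\theta,h\rangle=\sum_b\theta(b)h(b)$.
\end{construction}

\begin{lemma}\label{le:memory}
We have $|I|\ge r2^{r-1}/L$. For every $\tau:I\to\mathbb R$ there is a $\theta:\bits^r\to\mathbb R$ such that
\[
\big\|\langle\theta,h_\iota\rangle-\tau(\iota)\big\|\le\frac1{2(q-1)}\qquad\text{for all }\iota\in I.
\]
\end{lemma}
\begin{proof}
The first claim holds because $|I|=\sum_A\lceil|A|/L\rceil$.

The monomials $b_S=\prod_{i\in S}b_i$ are a basis for the real functions on $\bits^r$. We may therefore prescribe the numbers $\omega_S=\langle\theta,b_S\rangle$ freely. The parity of the variables in $A'$ equals $\frac12\big(1-\prod_{i\in A'}(1-2b_i)\big)$, and its top coefficient is $(-2)^{|A'|-1}=q^j$. Thus
\[
\langle\theta,h_{A,j}\rangle=q^j\omega_A+(\text{a linear combination of the }\omega_S\text{ with }S\subsetneq A).
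\]

Set $\omega_\emptyset=0$ and choose the other $\omega_A$ in order of increasing $|A|$. When we reach $A$, the linear combinations are already fixed. It remains to make $\|q^j\omega_A-c_j\|$ small for given reals $c_0,\dots,c_{J-1}$. Let $\xi_0=c_0$. For $j\ge1$, let $\xi_j$ be a real number nearest to $\xi_{j-1}$ with $q^j\xi_j\equiv c_j\pmod1$. Then $|\xi_j-\xi_{j-1}|\le q^{-j}/2$. Taking $\omega_A=\xi_{J-1}$ gives
\[
\|q^j\omega_A-c_j\|\le q^j|\xi_{J-1}-\xi_j|\le q^j\sum_{i>j}\frac{q^{-i}}2=\frac1{2(q-1)}.\qedhere
\]
\end{proof}

\subsection{Phased Lupanov Construction}

Lupanov's circuit precomputes a pool of simple functions. It then spends almost all of its gates on adding members of the pool into accumulators, which we call rows. We make each of these gates apply a phase as well. An error-correcting code is included to control the error. On a first reading, take $k=2$ and $K=\kappa=1$.

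\begin{construction}[Phased Lupanov Circuit]\label{con:circuit}
Let $f:\bits^n\to\bits$ with $n$ large, and let $2\le k\le\log n$. Fix an even constant $L\ge2$ and a code $E:\bits^\kappa\to\bits^K$ with $1\le\kappa\le K\le n/2$. Put
\[
r=n-\lceil\sqrt n\rceil,\quad p=n-2\lceil\sqrt n\rceil,\quad
\gamma=k-1+\frac{(2^{k-1}-1)\kappa}{2LK},\quad
m=\Big\lceil\frac{2^n}{K2^r\gamma p}\Big\rceil .
\]
Let $q$, $I$, and $h_\iota$ be as in Construction \ref{con:memory}, and let $Z$ be the set of nonzero strings in $\bits^{k-1}$.

\medskip\noindent\textbf{Addresses.} There are two kinds:
\begin{align*}
\text{\emph{wiring addresses}}\quad&(g,b,\sigma,l,u)\in[K]\times\bits^r\times[m]\times[k-1]\times[p],\\
\text{\emph{phase addresses}}\quad&(\sigma,z,\iota,u)\in[m]\times Z\times I\times[\kappa].
\end{align*}
By Lemma \ref{le:memory} and $r\ge p$, there are at least $mK2^r\gamma p\ge2^n$ addresses. List them lexicographically, with the wiring addresses first. Give the input $x$, read as an integer, the address in position $x$. We regard $f$ as a function of the address, equal to 0 on unused addresses.

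\medskip\noindent\textbf{Stored data.} Let $v(g,b,\sigma,l)\in\bits^p$ have $u$th bit $f(g,b,\sigma,l,u)$. Let $\mu(\sigma,z,\iota)\in\bits^\kappa$ have $u$th bit $f(\sigma,z,\iota,u)$. For each $(g,\sigma,z)\in[K]\times[m]\times Z$, use Lemma \ref{le:memory} to choose $\theta_{g,\sigma,z}$ with
\begin{equation}\label{eq:targets}
\Big\|\langle\theta_{g,\sigma,z},h_\iota\rangle-\tfrac12E(\mu(\sigma,z,\iota))_g\Big\|\le\frac1{2(q-1)}\qquad\text{for all }\iota\in I.
\end{equation}
Set $\theta_{g,\sigma,z}=0$ when $z$ is the zero string.

\medskip\noindent\textbf{Main gates.} Besides the input and workspace, the circuit has \emph{row qubits} $Y_{g,b}$, \emph{probe qubits} $C_g$, and \emph{pool qubits} $P_{\sigma,l,v}$ for $v\in\bits^p$. For each $(g,b,\sigma)$ there is one main gate. It acts on the $k-1$ pool qubits $P_{\sigma,l,v(g,b,\sigma,l)}$, $l\in[k-1]$, and on $Y_{g,b}$, by
\[
\ket{z}\ket{y}\mapsto e^{2\pi i\,y\,\theta_{g,\sigma,z}(b)}\,\ket z\ket{y\oplus z_1\oplus\dots\oplus z_{k-1}} .
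\]
This gate is unitary, and it acts as the identity when $z$ is zero.

\medskip\noindent\textbf{The circuit.} Stars denote the components of the address of $x$.
\begin{enumerate}
\item Compute the address. For a phase address, set every $Y_{g,b}$ to $h_{\iota^*}(b)$. For a wiring address, leave the rows at 0.
\item For $g=1,\dots,K$, do the following.
\begin{enumerate}
\item Apply $H$ to $C_g$.
\item XOR a bit into each $P_{\sigma,l,v}$. For a wiring address, the bit is $v_{u^*}$ if $(\sigma,l)=(\sigma^*,l^*)$. For a phase address, it is $z^*_l\cdot C_g$ if $\sigma=\sigma^*$. In all other cases it is 0.
\item Apply the main gates $(g,b,\sigma)$ for all $b$ and $\sigma$.
\item Repeat step (b), which clears the pool.
\item For a phase address, XOR $(z^*_1\oplus\dots\oplus z^*_{k-1})\cdot C_g$ into $Y_{g,b}$ for every $b$.
\item Apply $H$ to $C_g$.
\end{enumerate}
\item For a wiring address, output $Y_{g^*,b^*}$. For a phase address, decode $(C_1,\dots,C_K)$ to a nearest codeword and output bit $u^*$ of its message.
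\end{enumerate}
Apart from the main gates and the Hadamard gates, all steps are reversible simulations of Boolean circuits.
\end{construction}

\begin{lemma}\label{le:size}
The circuit has $(1+o(1))2^n/(\gamma n)$ main gates and $2^r\mathrm{poly}(n)=o(2^n/(\gamma n))$ other gates.
\end{lemma}
\begin{proof}
Since $K$, $\gamma$, and $p$ are $O(n)$, we have $2^{\sqrt n}/\mathrm{poly}(n)\le m\le2^{\lceil\sqrt n\rceil}$. In particular $m\to\infty$, so the number of main gates is $mK2^r=(1+o(1))2^n/(\gamma n)$.

The address is found by integer arithmetic and one lookup in a table of the at most $r2^r$ elements of $I$. Initializing a row qubit, and loading a pool qubit, each cost $\mathrm{poly}(n)$ gates. There are $K2^r$ row qubits and $m(k-1)2^p\le k2^r$ pool qubits. Steps 2(b), 2(d), and 2(e) are each performed $K\le n$ times. Step 3 uses a multiplexer on the rows and a decoding table with $2^K\le2^r$ entries. All of this costs $2^r\mathrm{poly}(n)$ gates.
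\end{proof}

\begin{lemma}\label{le:correct}
On a wiring address, the circuit outputs $f(x)$ with certainty. On a phase address, measuring the probes after step 2 gives $E(\mu(\sigma^*,z^*,\iota^*))$ with independent bit errors, each of probability at most $\sin^2\frac{\pi}{2(q-1)}$.
\end{lemma}
\begin{proof}
Main gates do not change the values of the pool qubits or the probes, so step 2(d) does clear the pool. For either kind of address, a main gate with $\sigma\ne\sigma^*$ sees zero in all of its pool qubits and does nothing. Each row $Y_{g,b}$ is therefore affected by at most one main gate, namely $(g,b,\sigma^*)$.

For a wiring address, this gate sees $y=0$ and applies no phase. It adds $v(g,b,\sigma^*,l^*)_{u^*}$ to the row. Hence $Y_{g^*,b^*}$ ends with the value $f(x)$.

For a phase address, consider round $g$. In the branch $C_g=0$, the pool is zero and nothing happens. In the branch $C_g=1$, the gate $(g,b,\sigma^*)$ sees $z=z^*$ and $y=h_{\iota^*}(b)$. This is true whichever pool qubits it is wired to, because the loaded bits do not depend on $v$. Together these gates apply the phase $e^{2\pi i\phi_g}$, where
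\[
\phi_g=\langle\theta_{g,\sigma^*,z^*},h_{\iota^*}\rangle .
\]
They also add the parity of $z^*$ to the rows, and step 2(e) undoes this.

After step 2(e), all qubits other than $C_g$ are thus in the same state in both branches. The probe is unentangled, in the state $(\ket0+e^{2\pi i\phi_g}\ket1)/\sqrt2$. After step 2(f), it reads 1 with probability $\sin^2(\pi\phi_g)$. The error bound follows from \eqref{eq:targets}. The errors are independent because the probes end in a product state.
\end{proof}

Choosing the parameters gives our main theorem.

\begin{theorem}\label{th:upper}
Let $f:\bits^n\to\bits$ be any function.
\begin{enumerate}
\item For $2\le k\le\log n$, $f$ has a quantum circuit of arity $k$ with error at most $\frac14$ and size at most
\[
\frac{1+o(1)}{k-1+\frac14(2^{k-1}-1)}\cdot\twonn .
\]
The $o(1)$ term is uniform in $f$ and $k$. In particular, $Q_2(f)\le(\frac45+o(1))\twonn$ and $Q_{\lfloor\log n\rfloor}(f)=O(2^n/n^2)$.
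\item For large $n$, $f$ has a quantum circuit of arity 2 with error $2^{-\Omega(n)}$ and size at most $0.91\cdot\twonn$.
\end{enumerate}
\end{theorem}
\begin{proof}
For part 1, take $L=2$, $K=\kappa=1$, and the identity code. Lemma \ref{le:size} gives the size. By Lemma \ref{le:correct}, the error is at most $\sin^2(\pi/6)=\frac14$.

For part 2, take $k=2$, $L=4$, and $K=\lfloor n/2\rfloor$. Since $1-\mathcal H(0.023)>0.841$, the Gilbert--Varshamov bound gives a code with distance at least $0.023K$ and $\kappa\ge0.84K$. Each probe errs independently with probability at most $\sin^2(\pi/30)<0.011$. By Hoeffding's inequality, fewer than $0.0115K$ probes err, except with probability $2^{-\Omega(n)}$. In that case decoding is correct. Finally, $\gamma\ge1+0.84/8=1.105$, so $1/\gamma<0.906$.
\end{proof}

Without the phases we recover Lupanov's theorem, in a form that we need later.

\begin{lemma}\label{le:lupanov}
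If $f$ is 0 outside the first $M$ strings of length $n$, then $f$ is computed exactly by a Clifford+$T$ circuit of size $M/n+o(\twonn)$.
\end{lemma}
\begin{proof}
Use Construction \ref{con:circuit} with $k=2$, $K=1$, $m=\lceil M/(2^rp)\rceil$, no phase addresses, and all angles 0. Output 0 on inputs beyond the first $M$. The main gates are now CNOTs, and there are at most $M/p+2^r$ of them. The other gates number $2^r\mathrm{poly}(n)$ as before.
\end{proof}

\section{Counting Martingale Construction}\label{sec:martingale}

We now turn to lower bounds. Fix $k\ge2$. An \emph{alphabet} is a sequence of finite sets $\G_n$ of $k$-qubit gates, each containing the identity, with $\Gamma=|\G_n|\le2^{\mathrm{poly}(n)}$. We require that the gates can be listed, with entries accurate to $2^{-\ell}$, in time polynomial in $2^n$ and $\ell$.

Let $s=s(n)$ be an integer computable in time $2^{O(n)}$, with $N/n^2\le s\le N$ for large $n$. Put
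\[
\Lambda=(k-1)s\log s+s\log\Gamma .
\]
Call $f\in\bits^N$ \emph{easy} if it is computed with error $\frac25$ by a circuit over $\G_n$ of size at most $s$ with quantum advice.

\begin{construction}[Partition Function Martingale]\label{con:martingale}
Let $n$ be large, and let $t$ be the largest odd integer that is at most $\log s$. Let $C$ range over the trimmed, canonically numbered circuits over $\G_n$ with at most $s$ gates.

Suppose $C$ has $a$ free ports. For an input $x$, run $t$ copies of $C$ on $x$ and take the majority of the outputs. This is a two-outcome measurement on the $ta$ free qubits. Call its operators $M_{x,0}$ and $M_{x,1}$; they are positive semidefinite and sum to the identity. For $y\in\bits^N$, define
\[
Z_C(y)=(1+e^n)^{-N}\,\Tr\exp\Big(n\sum_{x\in\bits^n}M_{x,y_x}\Big).
\]
With $B=ks+n$, let $J$ be the bit length of the integer $(ks+1)2^{ks}3^BB^{(k-1)s+1}\Gamma^s$, so that $J=\Lambda+O(s)$. Define
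\[
F_n(y)=2^{N-J-n-2}\sum_CZ_C(y).
\]
For the finitely many small $n$, set $F_n=0$.

For $u\in\bits^{\le N}$ and uniformly random $y\in\bits^N$, let
\[
\Phi_n(u)=1-\Ex[F_n(y)]+\Ex[F_n(y)\mid u\text{ is a prefix of }y].
\]
If $w=y^{(0)}\cdots y^{(n-1)}u$ with $|y^{(i)}|=2^i$ and $|u|\le2^n$, let
\[
d(w)=\Phi_0(y^{(0)})\cdots\Phi_{n-1}(y^{(n-1)})\,\Phi_n(u).
\]
This is well defined because $\Phi_n$ equals 1 on the empty string.
\end{construction}

\begin{lemma}\label{le:martingale}
The function $d$ is a positive $\GapP$-martingale, and $\Phi_n(u)\ge1-2^{-n-2}$ for all $n$ and $u$. There is a constant $c$ such that, for large $n$,
\[
\Phi_n(u)\ge2^{|u|-\Lambda-cs}\qquad\text{whenever $u$ is a prefix of an easy function.}
\]
\end{lemma}
\begin{proof}
\emph{Initial capital.} The Golden--Thompson inequality states that $\Tr e^{X+Y}\le\Tr(e^Xe^Y)$ for Hermitian $X$ and $Y$ \cite{Gol65}. By convexity, $e^{nM}\preceq\mathbb I+(e^n-1)M$ whenever $0\preceq M\preceq\mathbb I$. Hence, for every Hermitian $X$,
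\[
\sum_{b\in\bits}\Tr e^{X+nM_{x,b}}\le\Tr\big(e^X(2+(e^n-1))\big)=(1+e^n)\Tr e^X.
\]
Applying this once for each $x$ gives $\sum_yZ_C(y)\le2^{ta}\le B^a$. This factor cancels the factor $B^{-a}$ in Lemma \ref{le:count}. There are at most $ks+1$ values of $a$ and at most $\Gamma^s$ choices of gates for each diagram. Therefore $\sum_y\sum_CZ_C(y)\le2^J$, and $\Ex[F_n]\le2^{-n-2}$.

Since $F_n\ge0$, it follows that $\Phi_n\ge1-2^{-n-2}$. Each $\Phi_n$ satisfies the martingale identity, so $d$ is a positive martingale.

\emph{Payoff.} Let $f$ be easy. After trimming, some $C$ computes $f$ with error $\frac25$ from a state $\rho$ on its free qubits. By Hoeffding's inequality, $\Tr(M_{x,f(x)}\rho^{\otimes t})\ge1-\eta$ for all $x$, where $\eta=e^{-t/50}=2^{-\Omega(n)}$. Thus $\sum_xM_{x,f(x)}$ has an eigenvalue of at least $(1-\eta)N$, and
\[
Z_C(f)\ge e^{-n\eta N}(1+e^{-n})^{-N}\ge e^{-n\eta N-1}\ge2^{-s}
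\]
for large $n$. If $u$ is a prefix of $f$, then
\[
\Phi_n(u)\ge2^{|u|-N}F_n(f)\ge2^{|u|-J-n-2-s}.
\]
This is the claimed bound.

\emph{Complexity.} Circuits $C$ have descriptions of length $\mathrm{poly}(N)$, and valid canonical descriptions can be recognized in polynomial time. An entry of $M_{x,b}$ is a sum over computation paths of products of $\mathrm{poly}(N)$ gate entries and their conjugates, as in \cite{FR99}. So it is $\GapP$-approximable on inputs padded to length $N$.

The matrix in the exponent has norm at most $nN$ and dimension $2^{\mathrm{poly}(N)}$. Hence $\mathrm{poly}(N,\ell)$ terms of the Taylor series give the trace to within $2^{-\ell}$. Each term is a sum of products of polynomially many matrix entries. The remaining operations are sums over $C$ and $y$, and a product over the blocks of $w$. Only blocks with $2^n\le|w|$ contribute a factor other than 1. So $d$ is $\GapP$-approximable.
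\end{proof}

\begin{corollary}\label{co:null}
If $N-\Lambda-cs\to\infty$, then almost all functions are not easy, and the class of languages that are easy at infinitely many lengths has $\GapP$-measure 0.
\end{corollary}
\begin{proof}
The mean of $\Phi_n$ on $\bits^N$ is 1, so the fraction of easy functions is at most $2^{\Lambda+cs-N}$. For large $n$, an easy length at least doubles $d$. The other lengths together multiply $d$ by at least $\prod_n(1-2^{-n-2})>0$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Quantum Advantage in Circuit Size}

We first check that randomness and real parameters do not let classical circuits beat Shannon's bound.

\begin{theorem}\label{th:classical}
Almost all $f$ satisfy the following.
\begin{enumerate}
\item For fixed $k\ge2$ and $\delta>0$, $R_k(f)\ge\frac{1-\delta}{k-1}\cdot\twonn$.
\item For $k=\lfloor\log n\rfloor$, $R_k(f)\ge2^n/(200kn)$.
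\end{enumerate}
\end{theorem}
\begin{proof}
Suppose a trimmed circuit of size at most $s$ computes $f$. Draw the truth tables of its gates $t$ times independently, with $t$ odd. On each input, the majority of the $t$ resulting deterministic circuits errs with probability at most $\eta=e^{-t/18}$. So some draw errs on at most $\eta N$ inputs.

The function $f$ is determined by the diagram, the $t$ lists of truth tables, and the set of errors. Assume $\eta\le\frac12$ and $B=ks+n\le N$, which hold for the parameters below. By Lemma \ref{le:count} with $a=0$, the logarithm of the number of such $f$ is at most
\[
(k-1)sn+tk2^ks+\mathcal H(\eta)N+O(ks+n).
\]
For part 1, take $s=\lfloor(1-\delta)N/((k-1)n)\rfloor$ and a constant $t$ with $\mathcal H(\eta)\le\delta/2$. The bound is $(1-\delta/2+o(1))N$. For part 2, take $s=\lfloor N/(200kn)\rfloor$ and $t=99$, so that $\mathcal H(\eta)<0.04$. Since $2^k\le n$, the bound is at most $(0.54+o(1))N$.
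\end{proof}

\begin{corollary}[Quantum Advantage]\label{co:advantage}
For fixed $k\ge2$ and $\delta>0$, almost all $f$ satisfy
\[
\frac{R_k(f)}{Q_k(f)}\ge1+\frac{2^{k-1}-1}{4(k-1)}-\delta .
\]
For $k=\lfloor\log n\rfloor$, almost all $f$ satisfy $R_k(f)/Q_k(f)=\Omega(n/\log n)$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{th:upper} and \ref{th:classical}.
\end{proof}

Theorem \ref{th:upper} holds for every function, so it also combines with lower bounds inside uniform classes. Li \cite{Li24} showed that some language in symmetric exponential time $\cc{S}_2^{\cc E}$ needs deterministic circuits of size greater than $\twonn$ at all large lengths. The languages with this property have measure 1 in $\Delta_3^{\cc E}$ \cite{HSS25}. All of these languages have quantum circuits that are smaller by a factor of $\frac54-o(1)$.

\subsection{Finite Gate Sets and Quantum Advice}

In this subsection, $\G$ is a finite set of one- and two-qubit gates with polynomial-time computable entries, containing $H$, $T$, and CNOT. Write $\BQSIZE_\G(s)$ for the class of languages with circuits over $\G$ of size $s(n)$ at all large lengths. Write $\BQSIZE^{\mathrm q}_\G(s)$ for the same class with quantum advice.

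\begin{theorem}\label{th:finite}
Every function has a circuit over $\G$ of size $(1+o(1))\twonn$. For each $\alpha<1$, almost all functions have no circuit over $\G$ of size $\twonn(1+\frac{\alpha\log n}n)$, even with quantum advice. The class of languages that have such circuits at infinitely many lengths has $\GapP$-measure 0.
\end{theorem}
\begin{proof}
The upper bound is Lemma \ref{le:lupanov} with $M=N$. For the lower bound, assume that $\alpha$ is positive and rational. Choose a computable integer $s$ that exceeds the stated size by at most 2. Here $k=2$ and $\Gamma=O(1)$, so
\[
\Lambda+cs=s\log s+O(s)=N-(1-\alpha-o(1))\frac{N\log n}n .
\]
Now apply Corollary \ref{co:null}.
\end{proof}

A class of $\GapP$-measure 0 has measure 0 in $\cc E^{\#\cc P}$ \cite[Section 3.5]{HSS25}. So almost every language in $\cc E^{\#\cc P}$ satisfies this lower bound at all large lengths. The same proof gives the lower bound $\frac{1-o(1)}{k-1}\cdot\twonn$ for finite sets of $k$-qubit gates, which is the classical bound of Theorem \ref{th:classical}.

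The next theorem answers the two questions on quantum circuits in \cite[Section 7]{HSS25}.

\begin{theorem}\label{th:dimension}
Let $0<\alpha\le1$, and let $X$ be $\BQSIZE_\G(\alpha\twonn)$ or $\BQSIZE^{\mathrm q}_\G(\alpha\twonn)$. Then
\[
\dim_\GapP(X)=\alpha\qquad\text{and}\qquad\Dim_\GapP(X)=\frac{2\alpha}{1+\alpha}.
\]
Consequently, \cc{BQP/qpoly} has $\GapP$-strong dimension 0 and $\GapP$-measure 0.
\end{theorem}
\begin{proof}
The upper bounds are trivial for $\alpha=1$. Otherwise, take a rational $\beta\in(\alpha,1)$ and $s=\lceil\beta N/n\rceil$, so that $\Lambda+cs=(\beta+o(1))N$. Let $w$ be a prefix of length $2^n-1+j$ of a member of $X$, where $0\le j\le2^n$. Lemma \ref{le:martingale} gives
\[
|w|-\log d(w)\le\beta2^n+\min(j,\beta2^n)+o(2^n).
\]
At $j=0$ the right side is $(\beta+o(1))|w|$. For every $j$ it is at most $(\frac{2\beta}{1+\beta}+o(1))|w|$, with the worst case at $j=\beta2^n$. Let $\beta$ decrease to $\alpha$.

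For the lower bounds, take $0<\beta<\alpha$. Form a random language by including each of the first $\lfloor\beta2^n\rfloor$ strings of each length $n$ independently with probability $\frac12$, and excluding all other strings. By Lemma \ref{le:lupanov}, this language is always in $X$. Let $\nu(M)$ count the random bits among its first $M$ bits. Then
\[
\liminf_M\frac{\nu(M)}M=\beta\qquad\text{and}\qquad\limsup_M\frac{\nu(M)}M=\frac{2\beta}{1+\beta}.
\]
The expected value of any martingale on the prefix of length $M$ is $O(2^{M-\nu(M)})$. By Markov's inequality and the Borel--Cantelli lemma, almost surely its value is at most $M^22^{M-\nu(M)}$ for all large $M$. Thus $\dim_\GapP(X)\ge\beta$ and $\Dim_\GapP(X)\ge\frac{2\beta}{1+\beta}$. Let $\beta$ increase to $\alpha$.

Finally, \cc{BQP/qpoly} is contained in $\BQSIZE^{\mathrm q}_\G(\alpha\twonn)$ for every $\alpha>0$.
\end{proof}

The random language in this proof also lies in the classical class $\SIZE(\alpha\twonn)$, since the main gates in Lemma \ref{le:lupanov} can be replaced by OR gates. For $0<\alpha<1$, the strong dimension of that class is therefore at least $\frac{2\alpha}{1+\alpha}>\alpha$. This corrects the value $\alpha$ stated in \cite[Section 6.1]{HSS25}, where the corresponding polynomial-space statement is attributed to \cite{AHLM07}. The argument in \cite{HSS25} examines only prefixes that end at the end of a length. Its conclusion about ordinary dimension is unaffected.

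\subsection{Arbitrary Two-Qubit Gates}

Our last result limits how far Theorem \ref{th:upper} can be improved. We round the gates at random, in the spirit of Hastings \cite{Has17}, so that precision close to $1/\sqrt s$ suffices.

\begin{theorem}\label{th:continuous}
Let $\alpha<\frac2{11}$. Almost all functions have no quantum circuit of arity 2 and size $\alpha\twonn$, even with quantum advice. The class of languages that have such circuits at infinitely many lengths has $\GapP$-measure 0.
\end{theorem}
\begin{proof}
Assume that $\alpha$ is positive and rational, and let $s=\lfloor\alpha N/n\rfloor+1$. Up to a global phase, every two-qubit unitary has the form
\[
(U_1\otimes U_2)\,e^{i\theta_1X\otimes X}e^{i\theta_2Y\otimes Y}e^{i\theta_3Z\otimes Z}\,(V_1\otimes V_2),
\]
where $X,Y,Z$ are the Pauli matrices and $U_i,V_i$ act on one qubit \cite{KC01}.

Take a circuit with at most $s-1$ gates and process its gates in order. Decompose each gate in this way, and absorb $U_1$ and $U_2$ into the next gates on their qubits. At the end, discard the leftover unitaries on non-output qubits, and make the leftover unitary on the output qubit into one more gate. Write each $V_i$ using three Euler angles. We obtain at most $s$ gates, each a product of nine Pauli rotations $e^{i\theta P}$ in a fixed pattern, with $\theta\in[0,2\pi)$.

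Let $\delta=1/(n\lceil\sqrt s\rceil)$. Round each angle independently to an adjacent multiple of $\delta$, preserving its mean. Fix an input. As a function of any one angle, the acceptance probability has first derivative at most 2 and second derivative at most 4 in absolute value. Applying Taylor's theorem to one angle at a time, its mean changes by at most $18s\delta^2=O(1/n^2)$. By the bounded differences inequality \cite{McD89}, it deviates from its mean by $\frac1{20}$ or more with probability at most $\exp(-\Omega(1/(s\delta^2)))=2^{-\Omega(n^2)}$. A union bound over the $2^n$ inputs shows that some rounding has error at most $\frac25$.

The rounded gates form an alphabet with $\Gamma\le(2\pi/\delta+2)^9$, so $\log\Gamma\le(\frac92+o(1))n$. Hence $\Lambda+cs\le(\frac{11}2\alpha+o(1))N$, and Corollary \ref{co:null} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Shannon's bound is a statement about the information in a wiring diagram. It survives probabilistic gates, finite quantum gate sets, and quantum advice. It fails for arbitrary quantum gates, because interference adds up the phases of many gates and so exposes many digits of each one. The first question left open is the exact extent of this failure.

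\begin{question}
Does $\max_fQ_2(f)\cdot n/2^n$ converge? If so, where in $[\frac2{11},\frac45]$ is the limit, and does it depend on the allowed error?
\end{question}

Our circuits have a small but nonzero error on the phase addresses.

\begin{question}
Can quantum circuits with no error beat Shannon's bound?
\end{question}

Construction \ref{con:circuit} uses $2^{k-1}-1$ of the roughly $4^k$ parameters of a $k$-qubit gate.

\begin{question}
For fixed $k$, does the leading constant for bounded-error circuits decay like $2^{-k}$, or faster?
\end{question}

Finally, Theorem \ref{th:finite} gives a lower bound in $\cc E^{\#\cc P}$, while the classical analogue holds in $\Delta_3^{\cc E}$.

\begin{question}
Is there a natural class below $\cc E^{\#\cc P}$ in which almost every language needs quantum circuits of nearly maximum size, even with quantum advice?
\end{question}

\begin{thebibliography}{99}
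\small
\bibitem{Aar05} S. Aaronson. Limitations of quantum advice and one-way communication. \emph{Theory of Computing} 1, 2005.
\bibitem{AW02} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48, 2002.
\bibitem{AHLM07} K. B. Athreya, J. M. Hitchcock, J. H. Lutz, and E. Mayordomo. Effective strong dimension in algorithmic information and computational complexity. \emph{SIAM J. Comput.} 37, 2007.
\bibitem{BP23} S. Basu and L. Parida. Quantum analog of Shannon's lower bound theorem. arXiv:2308.13091, 2023.
\bibitem{Ben73} C. H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.} 17, 1973.
\bibitem{BGK18} S. Bravyi, D. Gosset, and R. K\"onig. Quantum advantage with shallow circuits. \emph{Science} 362, 2018.
\bibitem{CM66} D. G. Cantor and W. H. Mills. Determination of a subset from certain combinatorial properties. \emph{Canad. J. Math.} 18, 1966.
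\bibitem{CD20} M. C. Caro and I. Datta. Pseudo-dimension of quantum circuits. arXiv:2002.01490, 2020.
\bibitem{CCZZ22} N.-H. Chia, C.-N. Chou, J. Zhang, and R. Zhang. Quantum meets the minimum circuit size problem. In \emph{ITCS}, 2022.
\bibitem{FFK94} S. Fenner, L. Fortnow, and S. Kurtz. Gap-definable counting classes. \emph{J. Comput. System Sci.} 48, 1994.
\bibitem{FR99} L. Fortnow and J. Rogers. Complexity limitations on quantum computation. \emph{J. Comput. System Sci.} 59, 1999.
\bibitem{Gol65} S. Golden. Lower bounds for the Helmholtz function. \emph{Phys. Rev.} 137, 1965.
\bibitem{Has17} M. B. Hastings. Turning gate synthesis errors into incoherent errors. \emph{Quantum Inf. Comput.} 17, 2017.
\bibitem{HSS25} J. M. Hitchcock, A. Sekoni, and H. Shafei. Counting martingales for measure and dimension in complexity classes. arXiv preprint, August 2025.
\bibitem{Kni95} E. Knill. Approximation by quantum circuits. arXiv:quant-ph/9508006, 1995.
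\bibitem{KC01} B. Kraus and J. I. Cirac. Optimal creation of entanglement using a two-qubit gate. \emph{Phys. Rev. A} 63, 2001.
\bibitem{Li24} Z. Li. Symmetric exponential time requires near-maximum circuit size: simplified, truly uniform. In \emph{STOC}, 2024.
\bibitem{Lin71} B. Lindstr\"om. On M\"obius functions and a problem in combinatorial number theory. \emph{Canad. Math. Bull.} 14, 1971.
\bibitem{Lup58} O. B. Lupanov. On a method of circuit synthesis. \emph{Izvestiya VUZ, Radiofizika} 1, 1958.
\bibitem{Lut92} J. H. Lutz. Almost everywhere high nonuniform complexity. \emph{J. Comput. System Sci.} 44, 1992.
\bibitem{Lut03} J. H. Lutz. Dimension in complexity classes. \emph{SIAM J. Comput.} 32, 2003.
\bibitem{Maa94} W. Maass. Neural nets with superlinear VC-dimension. \emph{Neural Computation} 6, 1994.
\bibitem{MKBYS21} D. Maslov, J.-S. Kim, S. Bravyi, T. J. Yoder, and S. Sheldon. Quantum advantage for computations with limited space. \emph{Nature Physics} 17, 2021.
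\bibitem{McD89} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem{NZ26} J. Nie and W. Zi. Nearly optimal quantum circuits for Boolean oracles. arXiv:2607.28402, 2026.
\bibitem{Ros24} G. Rosenthal. Efficient quantum state synthesis with one query. In \emph{SODA}, 2024.
\bibitem{Sen26} S. Senge. LAIF: Autoresearch for the rest of us. arXiv:2612.01141, 2026.
\bibitem{Sha49} C. E. Shannon. The synthesis of two-terminal switching circuits. \emph{Bell System Tech. J.} 28, 1949.
\end{thebibliography}

\end{document}
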